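\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\db}{\bar\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\tp}{^{\intercal}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
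\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Symmetric Spectral Representations]{Symmetric Spectral Representations over Real Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hanselka proved that every real rooted polynomial over $\R[x]$ is the characteristic polynomial of a symmetric matrix over $\R[x]$, with a degree bound that implies the Helton-Vinnikov Theorem. We extend this to smooth real affine curves of any genus that have a nonreal point at infinity, for polynomials of every degree other than two. No power and no additional factor is needed, and the degree bound survives up to an additive constant that depends only on the curve. We then determine all real affine varieties, singular and reducible ones included, over which the theorem holds in every degree, and all those over which it holds in every degree at least three.
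\end{abstract}
\maketitle

\section{Introduction}

Lax \cite{Lax} asked whether every ternary hyperbolic form is the determinant of a definite pencil of real symmetric matrices, and Helton and Vinnikov \cite{HV} showed that it is. Hanselka \cite{H14,H17} obtained their theorem as the case $k=1$ of the following one.

\begin{thm}[Hanselka]\label{thm:hanselka}
Let $f=T^d+a_1T^{d-1}+\dots+a_d$, where $a_i\in\R[x]$ has degree at most $ik$. If $f(x,T)$ has only real roots for every $x\in\R$, then $f$ is the characteristic polynomial of a symmetric matrix over $\R[x]$ with entries of degree at most $k$.
\end{thm}

We ask which varieties can take the place of the affine line.

\begin{dfn}
A \emph{real variety} is a reduced affine scheme $V$ of finite type over $\R$ whose real points are Zariski dense. A monic $f\in\R[V][T]$ is \emph{real rooted} if $f(x,T)$ has only real roots for all $x\in V(\R)$. A \emph{symmetric spectral representation} of $f$ is a symmetric matrix $M$ over $\R[V]$ with $f=\det(T-M)$. We write $\cD(V)$ for the set of all $d\geq2$ such that every real rooted polynomial of degree $d$ has such a representation.
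\end{dfn}

It is remarked in \cite{H17} that, fields aside, $\R[x]$ is essentially the only ring known to admit representations of all real rooted polynomials. The earlier results for other curves have weaker conclusions. Representations exist if denominators are allowed, see the introduction of \cite{H17}. By Bass, Estes and Guralnick \cite{BEG}, a real rooted polynomial over a Dedekind domain \emph{divides} the characteristic polynomial of a symmetric matrix. Kummer \cite{Ku} proved this over all integral domains for strictly real rooted polynomials. Hanselka and Kummer \cite{HK} give a criterion over projective bases in terms of positive Ulrich sheaves and verify it for covers of the projective line. Additional factors are also permitted in the generalized Lax conjecture, which holds for strictly hyperbolic polynomials \cite{KN} and fails in general \cite{OAI}. We allow neither denominators nor additional factors.

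Let $X$ be a smooth irreducible projective curve over $\R$ with $X(\R)\neq\emptyset$. For a divisor $D$ on $X$ let $\cL(D)\subseteq\R(X)$ be its Riemann-Roch space. Let $H_{D,d}$ be the set of polynomials $T^d+a_1T^{d-1}+\dots+a_d$ with $a_i\in\cL(iD)$ that have only real roots at each real point outside the support of $D$. Our main result is the following.

\begin{thm}\label{thm:main}
For every nonreal closed point $P$ of $X$ there is a number $N=N(X,P)$ with the following property. For all divisors $D$ and all $d\neq2$, every $f\in H_{D,d}$ is the characteristic polynomial of a symmetric $d\times d$ matrix with entries in $\cL(D+NP)$. If $X$ has genus zero, one can take $N=0$ and include $d=2$.
\end{thm}

Theorem~\ref{thm:hanselka} is the case $X=\mathbb P^1$, $D=k\cdot\infty$. Note that $N$ is independent of $f$, of $D$ and of $d$. In positive genus neither the term $NP$ nor the exception $d=2$ can be removed. To describe what happens on arbitrary varieties we need some terminology.

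\begin{dfn}\label{dfn:ordinary}
Let $V$ be a real variety of pure dimension one and $A=\R[V]$. Let $\wt V=\bigsqcup_iC_i$ be its normalization, $\wt A=\R[\wt V]$, and $X_i$ the smooth completion of the irreducible curve $C_i$. The points of $X_i\setminus C_i$ are the \emph{points at infinity}. Let $F_1,\dots,F_s$ be the fibers of $\wt V(\C)\to V(\C)$ with more than one element, and put
\[A^+:=\{\,a\in\wt A\mid a\text{ is constant on each }F_j\,\}\supseteq A.\]
The \emph{graph} of $V$ has the vertices $C_i$ and $F_j$, and one edge joining $C_i$ and $F_j$ for each point of $C_i(\C)\cap F_j$. We call $V$
\begin{enumerate}[(1)]
\item \emph{ordinary} if $A=A^+$ and all $F_j$ consist of real points,
\item a \emph{rational forest} if moreover all $X_i$ have genus zero and the graph has no cycle. This includes the empty curve.
\end{enumerate}
Finally, $V'$ is the union of the components of $V$ whose points at infinity are all real.
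\end{dfn}

So ordinary curves arise from smooth ones by gluing real points transversally.

\begin{thm}\label{thm:class}
Let $V$ be a connected real variety of positive dimension.
\begin{enumerate}[(1)]
\item If $\dim V\geq2$, then $\cD(V)=\emptyset$.
\item If $V$ is an ordinary curve, then
\[\cD(V)=\begin{cases}
\{2,3,4,\dots\}&\text{if $V$ is a rational forest,}\\
\{3,4,\dots\}&\text{if $V'$ is a rational forest but $V$ is not,}\\
\emptyset&\text{otherwise.}
\end{cases}\]
\item If $V$ is any other curve, then $\cD(V)$ is finite and does not contain $2$.
\end{enumerate}
\end{thm}

For instance, on the curve $x^4+y^4=1$ the only degree with a counterexample is $2$, whereas on $y^2=x^3-x$ and on the two-sphere every degree $d\geq2$ has one. The only thing we leave undetermined is the finite set in (3) for curves with a nonreal singular point, see Remark~\ref{rem:sos}. The condition on $V'$ is familiar from the classification, by Scheiderer \cite{Sch} and Plaumann \cite{Pl}, of the curves on which nonnegative functions are sums of squares. For smooth curves with a nonreal point at infinity, our proof shows that three squares suffice (Corollary~\ref{cor:three}).

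As in \cite{H14}, we start from a scaled trace form for which a root of $f$ acts as a self-adjoint operator. Over $\R[x]$ this form has an orthonormal basis because unimodular forms are constant. In positive genus that fails. We first make the determinant of the form a square, and then produce an orthonormal basis by solving a $\db$-equation with a pole at $P$. The outcome is a real and quantitative counterpart of the triviality of semisimple bundles on complex affine curves, due to Harder \cite{Ha} and Drinfeld and Simpson \cite{DS}.

Section~\ref{sec:basics} fixes notation and decomposes skew matrices into nilpotent ones; this is where $d=2$ is lost. Section~\ref{sec:bundles} constructs the trace form, and Section~\ref{sec:frames} constructs the basis and proves Theorem~\ref{thm:main}. Section~\ref{sec:obstructions} contains the counterexamples, and Theorem~\ref{thm:class} is proved in Section~\ref{sec:gluing}.

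\section{Notation and Sums of Nilpotent Matrices}\label{sec:basics}

\begin{itemize}
\item $\so_n$ is the space of complex skew-symmetric $n\times n$ matrices, and $\so_n(\R)$ that of the real ones.
\item $|a|$, $|a|_1$ and $|a|_2$ are the operator, trace and Hilbert-Schmidt norm of a matrix.
\item $\sigma$ is complex conjugation on the complex points of a variety over $\R$. For a scalar or matrix valued function or differential form $\varphi$ we put $\varphi^\sigma:=\overline{\sigma^*\varphi}$, and we call $\varphi$ \emph{real} if $\varphi^\sigma=\varphi$.
\item $X$ is a curve as in Theorem~\ref{thm:main}, with function field $K$ and genus $g$.
\item $\Sigma_X:=X(\C)/\sigma$. This is a compact connected surface with nonempty boundary $X(\R)$ and Euler characteristic $1-g$. Hence it is a disc with $g$ disjoint, possibly twisted, bands attached.
\end{itemize}

The independence of $N$ from $d$ rests on two known facts.

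\begin{thm}\label{thm:known}
\begin{enumerate}[(1)]
\item \textup{(Kazhdan, see \cite{BHV})} There are $s_1,\dots,s_{r_0}\in\SL_3(\Z)$ and $\varepsilon>0$ such that $\max_i\|s_iy-y\|\geq\varepsilon\|y\|$ for every vector $y$ in every orthogonal representation without nonzero fixed vectors.
\item \textup{(Ricard \cite{Ri})} Let $\Phi(x):=x(x^*x)^{-1/4}$, understood to be zero on $\ker x$. There is an absolute constant $C$ such that $|\Phi(x)-\Phi(y)|_2\leq C|x-y|_1^{1/2}$ for all square matrices with $|x|_1,|y|_1\leq1$.
\end{enumerate}
\end{thm}

The next lemma passes from a spectral gap to an operator norm bound through the Mazur map $\Phi$. Tran \cite{Tr} uses the same device to bound commutators.

\begin{lem}\label{lem:expander}
There is an absolute constant $\kappa_0$ such that for every prime $q$ and $k=q^2+q$ there are $U_1,\dots,U_{r_0}\in\Or_k(\R)$ with the following property. Every $a\in\so_k$ can be written as
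\[a=\sum_i(U_i^{-1}a_iU_i-a_i),\qquad a_i\in\so_k,\quad|a_i|\leq\kappa_0|a|.\]
\end{lem}
\begin{proof}
The group $\SL_3(\Z)$ acts doubly transitively on the $k+1$ points of $\mathbb P^2(\mathbb F_q)$. Its orthogonal representation on the functions with sum zero is therefore absolutely irreducible of dimension $k$. Let $U_i$ be the image of $s_i$. By Schur's lemma, conjugation on $\so_k(\R)$ has no nonzero fixed vector. If $x\in\so_k(\R)$ and $|x|_1=1$, then $\Phi(x)\in\so_k(\R)$ and $|\Phi(x)|_2=1$. Since $\Phi$ commutes with orthogonal conjugation, Theorem~\ref{thm:known} gives
\[\sum_i|U_ixU_i^{-1}-x|_1\geq(\varepsilon/C)^2|x|_1\qquad(x\in\so_k(\R)).\]
The operator norm and the trace norm are dual on $\so_k(\R)$, because taking the skew part is a contraction for both. So the adjoint of $(a_i)_i\mapsto\sum_i(U_i^{-1}a_iU_i-a_i)$ is bounded below. By the Hahn-Banach theorem the claim holds for real $a$ with the constant $(C/\varepsilon)^2$. In general, treat the real and imaginary part separately.
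\end{proof}

\begin{lem}\label{lem:nilpotent}
There are absolute constants $r,\kappa_1$ with the following property. For every $n\geq3$ there are complex subspaces $\fn_1,\dots,\fn_r\subseteq\so_n$, consisting of matrices with $w^3=0$, such that every $a\in\so_n$ is a sum $\sum_lw_l$ with $w_l\in\fn_l$ and $|w_l|\leq\kappa_1|a|$.
\end{lem}
\begin{proof}
Put $u\wedge v:=uv\tp-vu\tp$. Let $W\subseteq\C^n$ be totally isotropic and $W'$ orthogonal to $W$, both for the standard bilinear form. An element of the span $W\wedge W'$ has the form $w=b-b\tp$ with $b^2=0$ and $b\tp b=0$. Hence $w^2=-bb\tp$ and $w^3=0$. For distinct $j,k,l$ we have
\[2e_j\wedge e_k=(e_j+ie_l)\wedge e_k+(e_j-ie_l)\wedge e_k.\]
This settles each single $n\geq3$, so we may assume $n\geq12$. By Bertrand's postulate there is a prime $q$ such that $k=q^2+q$ satisfies $2k\leq n<8k$.

We first treat the matrices $\diag(a,0)\in\so_{2k}$ with $a\in\so_k$. As $k$ is even, $\C^k\oplus0$ is the Hermitian orthogonal sum of a totally isotropic space $W$ and its conjugate $\overline W$. Let $W'=0\oplus\C^k$. For $b\in\so_k$ the matrix $\left(\begin{smallmatrix}0&b\\b&0\end{smallmatrix}\right)$ is the sum of an element of $W\wedge W'$ and an element of $\overline W\wedge W'$, both of norm at most $|b|$. A fixed real orthogonal matrix conjugates it to $\diag(b,-b)$. Lemma~\ref{lem:expander} gives
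\[\diag(a,0)=\sum_i\bigl(\diag(U_i^{-1}a_iU_i,-a_i)-\diag(a_i,-a_i)\bigr).\]
So $r_0+1$ fixed orthogonal conjugates of each of the two spaces yield a decomposition of $\diag(a,0)$ with an absolute bound.

Now divide the $n$ coordinates into at most $16$ groups of size at most $k/2$. Every $a\in\so_n$ is the sum of its diagonal blocks and its pairs of opposite blocks. Each of these at most $136$ summands has norm at most $|a|$ and lives on a fixed set of $k$ coordinates. As $k$ further coordinates are available, the previous paragraph applies to it.
\end{proof}

\section{Positive Bundles from Real Rooted Polynomials}\label{sec:bundles}

\begin{dfn}
A \emph{positive bundle} is a vector bundle $E$ on $X$ with a unimodular symmetric bilinear form $\beta\colon E\times E\to\cO_X$ that is positive definite at every real point. It is \emph{orientable} if the determinant of $\beta$ on the generic fiber is a square in $K$.
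\end{dfn}

If $E$ is orientable, then $\det E$ has a rational section of length one. By unimodularity this section has no zeros or poles. Orientability is necessary for the existence of an orthonormal basis, and the next lemma lets us achieve it. Let $\Gamma(X)\subseteq K^\times/K^{\times2}$ be the group of classes of functions that are nonnegative on $X(\R)$ and have even order at every point.

\begin{lem}\label{lem:norm}
Let $\pi\colon Y\to X$ be a finite morphism from a smooth irreducible projective real curve with $\pi^{-1}(X(\R))=Y(\R)$. Then the norm $\Nm\colon\Gamma(Y)\to\Gamma(X)$ is surjective.
\end{lem}
\begin{proof}
A function $c\in K^\times$ of even order everywhere defines an unramified double cover $w^2=c$ of $X(\C)$, with the involution $(x,w)\mapsto(\sigma x,\bar w)$. It is nonnegative if and only if this involution fixes all points above $X(\R)$, that is, if and only if the cover with its involution descends to $\Sigma_X$. By Riemann's existence theorem this identifies $\Gamma(X)$ with $H^1(\Sigma_X,\Z/2)$, and likewise for $Y$.

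This group is generated by the covers obtained by cutting $\Sigma_X$ along an arc $\gamma$ that crosses one of the bands from boundary to boundary, and gluing two copies crosswise. We may assume that $\gamma$ avoids the branch values of $\pi$. Away from these values $\Sigma_Y\to\Sigma_X$ is a covering. So $\gamma$ lifts to an embedded arc $\gamma'$ in $\Sigma_Y$, and by hypothesis both of its ends lie on the boundary. Let $c'$ represent the class in $\Gamma(Y)$ obtained by cutting along $\gamma'$. Off the preimage of $\gamma'$, the function $c'$ has a real meromorphic square root $w$, which changes sign across $\gamma'$. Then $x\mapsto\prod_{\pi(y)=x}w(y)$, taken with multiplicities, is a real square root of $\Nm(c')$ off the preimage of $\gamma$. Exactly one factor changes sign across $\gamma$. Thus $\Nm(c')$ is the class given by $\gamma$.
\end{proof}

Apart from orientability, the following is the construction of \cite{H14,H17}, carried out on the complete curve as in \cite{HK}.

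\begin{prop}\label{prop:spectral}
For every $f\in H_{D,d}$ there are an orientable positive bundle $(E,\beta)$ of rank $d$ and a self-adjoint map $\mu\colon E\to E(D)$ with characteristic polynomial $f$.
\end{prop}
\begin{proof}
The conditions $a_i\in\cL(iD)$ say that $t\theta$ is integral over $\cO_{X,x}$ for every point $x$, every local equation $t$ of $D$ at $x$ and every root $\theta$ of $f$. They pass to the monic factors of $f$ over $K$, and so does real rootedness. Taking orthogonal sums, we may assume that $f$ is irreducible.

Let $\pi\colon Y\to X$ be the smooth projective model of $L=K(\theta)$. All but finitely many real points of $X$ have only real preimages. If a point above $X(\R)$ were nonreal or ramified, then $\pi^{-1}(X(\R))$ would contain infinitely many nonreal points near it. So $\pi^{-1}(X(\R))=Y(\R)$, and the ramification divisor has the form $R=B+\sigma B$ on $Y(\C)$. As $Y$ has a real point $y_0$, the surface $Y(\C)$ is connected. Its Jacobian is divisible, so there are $e\in\C(Y)^\times$ and a divisor $B_1$ with
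\[B-(\deg B)y_0+\dv e=2B_1.\]
The function $c=ee^\sigma\in L$ is nonnegative, and $R+\dv c=2G$ for a real divisor $G$. Put
\[E:=\pi_*\cO_Y(G),\qquad\beta(a,b):=\Tr_{L/K}(cab).\]
The codifferent is $\cO_Y(R)$, so the dual lattice of $E$ is $\pi_*\cO_Y(R+\dv c-G)=E$. Hence $\beta$ is unimodular. At almost every real point $x$ it is the positive definite form $\sum_{\pi(y)=x}c(y)a(y)b(y)$. By continuity and unimodularity it is positive definite at all real points.

The determinant of $\beta$ thus defines a class in $\Gamma(X)$. By Lemma~\ref{lem:norm} this class is $\Nm(c')$ for a nonnegative $c'\in L^\times$ of even order everywhere. Replace $c$ by $cc'$ and $G$ by $G+\frac12\dv c'$. The bundle remains positive, and the determinant is multiplied by $\Nm(c')$, so it becomes a square. Multiplication by $\theta$ is the required map $\mu$.
\end{proof}

\section{Orthonormal Bases with Bounded Poles}\label{sec:frames}

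Let $p$ and $\sigma p$ be the complex points of $P$, and $X^\circ:=X(\C)\setminus\{p,\sigma p\}$. Choose the bands of $\Sigma_X$ away from $p$. Fix a closed coordinate disc $\Delta=\{|z|\leq1\}$ centered at $p$ that meets neither $\sigma\Delta$ nor the preimages of the bands. Fix a smooth function $\eta\colon X(\C)\to[0,1]$, supported in the interior of $\Delta$, with $\eta=1$ for $|z|\leq\frac12$. We measure forms with a fixed $\sigma$-invariant metric and write $\|\cdot\|$ for the supremum of the pointwise operator norm. Derivatives of continuous functions are meant in the sense of distributions. A \emph{potential} of size $n$ is a smooth real $\so_n$-valued $(0,1)$-form on $X(\C)$ that vanishes on $\Delta$, and hence on $\sigma\Delta$.

We first show that all orientable positive bundles are given by uniformly bounded potentials. For this we use the theorem of Narasimhan and Seshadri \cite{NS,Do}: a direct sum of stable bundles of degree zero on a compact Riemann surface comes from a unitary local system, and holomorphic maps between such bundles are flat. Real versions of this correspondence are studied in \cite{BHH}.

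\begin{lem}\label{lem:flat}
There is a constant $c$ such that every orientable positive bundle $E$, of any rank, has a smooth conjugation invariant orthonormal frame over $X(\C)$ in which its holomorphic structure is $\db+\alpha$ for a potential $\alpha$ with $\|\alpha\|\leq c$. If $g=0$, one can take $\alpha=0$.
\end{lem}
\begin{proof}
Let $F\subseteq E$ be a subbundle defined over $\R$. By positivity, $\beta$ induces a nonzero map $\det F\to(\det F)^*$. So $\deg F\leq0$, and in case of equality $\beta|_F$ is unimodular and $E=F\oplus F^\perp$. Also $\deg E=0$. The Harder-Narasimhan filtration of $E_\C$ is defined over $\R$, so $E_\C$ is semistable. The sum $F$ of all its stable subbundles of degree zero is polystable of degree zero and defined over $\R$. Its complement $F^\perp$ is semistable of degree zero and contains no such subbundle, so $F^\perp=0$. Hence $E_\C$ comes from a unitary local system. The form $\beta$ and the conjugation $\tau$ of $E_\C$ are holomorphic isomorphisms onto $E_\C^*$ and $\overline{\sigma^*E_\C}$, so both are flat.

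Let $n$ be the rank. In the fiber of $E_\C$ at a real point, consider the real subspaces of dimension $n$ on which $\beta$ is real and positive definite. They form the nonpositively curved symmetric space $\Or_n(\C)/\Or_n(\R)$. The monodromy group is relatively compact and normalized by $\tau$. By Cartan's fixed point theorem, one of these subspaces is invariant under both. Parallel transport extends it to a $\tau$-invariant flat Euclidean bundle $\cW$ with $\cW\otimes\C=E_\C$.

At a real point $x$, the involution $\tau$ is the identity on $\cW_x$. Indeed, if $\tau w=-w\neq0$, then $iw$ would be a real vector of $E$ with $\beta(iw,iw)<0$. So $\cW$ descends to a flat Euclidean bundle on $\Sigma_X$. The real section of $\det E$ of length one lies in $\det\cW$ and orients this bundle. Its holonomy along the $j$-th band is therefore $\exp(-a_j)$ for some $a_j\in\so_n(\R)$ with $|a_j|\leq\pi$.

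The preimage of the $j$-th band is an annulus. Fix on it a smooth $\sigma$-invariant real valued function that is $0$ near one end and $1$ near the other, and let $\omega_j$ be its differential, extended by zero. The $\omega_j$ have disjoint supports. So the connection $d+\sum_ja_j\omega_j$ on $X(\C)\times\R^n$ is flat, and it descends to $\Sigma_X$ with the same holonomy as $\cW$. Hence it is equivariantly isometric to $\cW$. This gives the frame, with $\alpha=\sum_ja_j\omega_j^{0,1}$.
\end{proof}

Next we solve the linearized problem. We use Cauchy kernels with holomorphic weights, in the spirit of \cite{BA}. These kernels are scalar, so the estimates do not depend on the size of the matrices.

\begin{lem}\label{lem:linear}
Let $Z\subseteq X(\R)$ be finite and $c>0$. There are constants $m,\kappa_2$ such that the following holds for all $n$ and all potentials $\alpha$ of size $n$ with $\|\alpha\|\leq c$. For every continuous real $\so_n$-valued $(0,1)$-form $\gamma$ there are $w_1,\dots,w_m\in\so_n$ and a continuous real function $u\colon X(\C)\to\so_n$, vanishing on $Z$, with $\|u\|,|w_j|\leq\kappa_2\|\gamma\|$ and
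\begin{equation}\label{eq:linear}
\db u+[\alpha,u]+\lambda+\lambda^\sigma=\gamma,\qquad\text{where }\lambda=\db\eta\sum_{j=1}^mz^{-j}w_j.
\end{equation}
\end{lem}
\begin{proof}
Choose $m_0$ such that $m_0P$ is very ample, and let $s=(1,s_1,s_2,\dots)$ be a basis of $\cL(m_0P)$. For $x,y\in X^\circ$ put
\[h(x):=|s(x)|\geq1,\qquad k(x,y):=\frac{\langle s(x),s(y)\rangle}{h(y)^2},\qquad q(x,y):=\frac{|\langle s(x),s(y)\rangle|}{h(x)h(y)},\]
using the Hermitian inner product. Then $k$ is holomorphic in $x$ and $k(y,y)=1$. The function $q$ extends continuously to $X(\C)^2$, and $q<1$ off the diagonal. For functions and forms on $X^\circ$ let $\|v\|_\ell:=\sup|v|/h^\ell$.

Take finitely many coordinate discs $(U_j,z_j)$ covering $X(\C)$, a subordinate partition of unity $\psi_j$, and smooth $\zeta_j$ with compact support in $U_j$ and $\zeta_j\psi_j=\psi_j$. For a continuous $(0,1)$-form $\gamma$ on $X^\circ$ with $\|\gamma\|_\ell<\infty$, write $\psi_j\gamma=b_j\,d\bar z_j$ and set
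\[I_j\gamma(x):=\frac1\pi\int_{U_j}\frac{k(x,y)^\ell\,b_j(y)}{z_j(x)-z_j(y)}\,dA(y)\qquad(x\in U_j\cap X^\circ),\]
where $dA$ is the area element of $z_j$. The numerator is a finite sum of products of a holomorphic function of $x$ and a bounded function of $y$. So $I_j\gamma$ is continuous and $\db I_j\gamma=k(x,x)^\ell\psi_j\gamma=\psi_j\gamma$. Moreover, for a fixed constant $C$,
\[\frac{|I_j\gamma(x)|}{h(x)^\ell}\leq C\|\gamma\|_\ell\int_{\operatorname{supp}\psi_j}\frac{q(x,y)^\ell}{|z_j(x)-z_j(y)|}\,dA(y).\]
As $\ell\to\infty$, the integral tends to zero uniformly for $x\in\operatorname{supp}\zeta_j$: the points within distance $\delta$ of $x$ contribute at most $2\pi\delta$, and on the others $q$ is bounded away from $1$. Thus $Q\gamma:=\sum_j\zeta_jI_j\gamma$ satisfies
\begin{equation}\label{eq:parametrix}
\|Q\gamma\|_\ell\leq\varepsilon_\ell\|\gamma\|_\ell,\qquad\|\db Q\gamma-\gamma\|_\ell\leq\varepsilon_\ell\|\gamma\|_\ell
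\end{equation}
with $\varepsilon_\ell\to0$ independently of $n$.

The holomorphic functions $k_y:=h(y)^\ell k(\cdot,y)^\ell$ have $\|k_y\|_\ell=1$, and the matrix $(k_y(x)/h(x)^\ell)_{x,y\in Z}$ tends to the identity. For large $\ell$ we can therefore subtract from $Q\gamma$ the combination of the $k_y$, $y\in Z$, that has the same values on $Z$. This preserves \eqref{eq:parametrix} up to a bounded factor. For real $\gamma$ we then replace $Q\gamma$ by $\frac12(Q\gamma+(Q\gamma)^\sigma)$. Now $Q$ maps real $\so_n$-valued forms to real $\so_n$-valued functions vanishing on $Z$.

Fix $\ell$ with $(1+2c)\varepsilon_\ell\leq\frac12$. On the Banach space of these forms, $(\db+[\alpha,\cdot])Q$ differs from the identity by at most $\frac12$ in norm, so it is invertible. For $\gamma$ as in the statement we obtain a continuous real $v\colon X^\circ\to\so_n$ with
\[\db v+[\alpha,v]=\gamma,\qquad v|_Z=0,\qquad\|v\|_\ell\leq\|\gamma\|_\ell\leq\|\gamma\|.\]

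Put $m:=\ell m_0$. On $\Delta\setminus\{p\}$ we have $\db v=\gamma$, and $|v|$ is at most a constant times $\|\gamma\||z|^{-m}$. So there $v$ is the sum of the Cauchy transform of $\gamma|_\Delta$, a principal part $\sum_{j=1}^mz^{-j}w_j$, and a holomorphic function. By Cauchy's estimates and the maximum principle, the $w_j$ and the other two summands are bounded by a constant times $\|\gamma\|$. With $v_0:=\eta\sum_jz^{-j}w_j$, the function $u:=v-v_0-v_0^\sigma$ extends continuously to $X(\C)$ and satisfies \eqref{eq:linear}.
\end{proof}

The exponential of a principal part usually has an essential singularity. Lemma~\ref{lem:nilpotent} allows us to avoid this.

\begin{prop}\label{prop:gauge}
Let $Z\subseteq X(\R)$ be finite and $c>0$. There is $N_0$ such that for all $n\geq3$ and every potential $\alpha$ of size $n$ with $\|\alpha\|\leq c$ there is a continuous real $\Theta\colon X^\circ\to\SO_n(\C)$ with
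\[\db\Theta+\alpha\Theta=0,\qquad\Theta|_Z=1,\qquad\Theta=O(|z|^{-N_0})\text{ at }p.\]
\end{prop}
\begin{proof}
All constants in this proof are independent of $n$ and $\alpha$. Put $\nabla:=\db+[\alpha,\cdot]$. This operator commutes with transposition. By mollification, it obeys the Leibniz rule on continuous functions $u$ for which $\db u$ is continuous.

Consider the pairs $\xi=(u,w)$, where $u\colon X(\C)\to\so_n$ is such a function, real and zero on $Z$, and $w=(w_{jl})_{j\leq m,\,l\leq r}$ with $w_{jl}\in\fn_l$. They form a real Banach space with norm $\max\{\|u\|,\|\nabla u\|,|w_{jl}|\}$. On $\Delta\setminus\{p\}$ put
\[\Xi_w:=\prod_{j,l}\exp(\eta z^{-j}w_{jl})\]
in a fixed order. Extend $\Xi_w$ to a real function on $X^\circ$ that equals $1$ outside $\Delta\cup\sigma\Delta$. Since $w_{jl}^3=0$, each factor is a polynomial of degree at most two in its argument. Hence $\Theta_\xi:=\Xi_we^u$ is $O(|z|^{-2rm^2})$ at $p$. It is real, has values in $\SO_n(\C)$ and equals $1$ on $Z$. As $[\alpha,\Xi_w]=0$, we have
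\[\Psi(\xi):=\Theta_\xi^{-1}\nabla\Theta_\xi=e^{-u}(\Xi_w^{-1}\db\Xi_w)e^u+e^{-u}\nabla e^u.\]
The form $\Xi_w^{-1}\db\Xi_w$ vanishes near $p$ and $\sigma p$. So $\Psi(\xi)$ extends to a continuous real $\so_n$-valued form on $X(\C)$.

On $\Delta$, the form $\Xi_w^{-1}\db\Xi_w$ is a noncommutative polynomial in the $w_{jl}$ without constant term, whose coefficients are fixed smooth scalar forms. Also $\nabla e^u=\sum_{i,j\geq0}u^i(\nabla u)u^j/(i+j+1)!$. Therefore $\Psi=\Lambda+R$, where $\Lambda(\xi)$ is the left side of \eqref{eq:linear} with $w_j=\sum_lw_{jl}$, and $R$ collects the terms of degree at least two. Submultiplicativity of the operator norm gives a constant $C$ with
\[\|R(\xi)-R(\xi')\|\leq Ct\|\xi-\xi'\|\qquad\text{for }\|\xi\|,\|\xi'\|\leq t\leq1.\]
By Lemmas~\ref{lem:linear} and~\ref{lem:nilpotent} there is a constant $\kappa$ such that every continuous real $\so_n$-valued $(0,1)$-form $\gamma$ has a preimage under $\Lambda$ of norm at most $\kappa\|\gamma\|$. Here the bound on $\nabla u$ is read off from \eqref{eq:linear}.

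We now use the iteration of Graves \cite{Gr}. Let $t:=\min\{1,1/(2C\kappa)\}$ and $\varepsilon:=t/(2\kappa)$, and assume $\|\gamma\|\leq\varepsilon$. Starting with $\xi_0=0$, choose $\xi_{\nu+1}-\xi_\nu$ to be such a preimage of $\gamma-\Psi(\xi_\nu)$. Then $\gamma-\Psi(\xi_{\nu+1})=R(\xi_\nu)-R(\xi_{\nu+1})$. By induction $\|\xi_\nu\|\leq t$ and $\|\gamma-\Psi(\xi_\nu)\|\leq2^{-\nu}\varepsilon$. The limit $\xi$ solves $\Psi(\xi)=\gamma$, which means
\[\db\Theta_\xi+\alpha\Theta_\xi=\Theta_\xi(\alpha+\gamma).\]

Finally fix an integer $J\geq c/\varepsilon$ and put $\alpha_i:=(1-i/J)\alpha$. Applying the above to $\alpha_i$ and $\gamma=-\alpha/J$ gives $\Theta_i$ with $\db\Theta_i+\alpha_i\Theta_i=\Theta_i\alpha_{i+1}$. Since $\alpha_J=0$, the product $\Theta_0\cdots\Theta_{J-1}$ has the required properties with $N_0=2Jrm^2$.
\end{proof}

\begin{thm}\label{thm:basis}
There is $N_0=N_0(X,P)$ such that every orientable positive bundle $(E,\beta)$ of rank $n\geq3$ has sections $e_1,\dots,e_n\in H^0(X,E(N_0P))$ with $\beta(e_i,e_j)=\delta_{ij}$. If $g=0$, this holds for all $n$ with $N_0=0$.
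\end{thm}
\begin{proof}
Take the frame and the potential of Lemma~\ref{lem:flat}, and $\Theta$ from Proposition~\ref{prop:gauge} with $Z=\emptyset$. If $g=0$, take $\Theta=1$. By Weyl's lemma the columns of $\Theta$ are holomorphic sections of $E_\C$ over $X^\circ$. They are orthonormal and have poles of order at most $N_0$ at $p$ and $\sigma p$. So they are algebraic, and being conjugation invariant they are defined over $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $d=1$ is trivial. Otherwise take $(E,\beta,\mu)$ from Proposition~\ref{prop:spectral} and $e_1,\dots,e_d$ from Theorem~\ref{thm:basis}. The matrix of $\mu$ in this basis of the generic fiber is $(\beta(\mu e_j,e_i))_{i,j}$. It is symmetric, has characteristic polynomial $f$, and its entries lie in $\cL(D+2N_0P)$.
\end{proof}

\begin{cor}\label{cor:three}
Every $a\in\cL(2D)$ that is nonnegative on $X(\R)$ is a sum of three squares of elements of $\cL(D+N_0P)$.
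\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:spectral} to $T^2-a$. The self-adjoint endomorphisms of $E$, with the form $\frac12\Tr(\mu_1\mu_2)$, make up a positive bundle of rank three. Over $K$ the form $\beta$ is a scalar multiple of the standard form, because its determinant is a square. So the generic fiber of the new bundle is the space of symmetric $2\times2$ matrices, and the bundle is orientable. Expand $\mu$ in the basis of Theorem~\ref{thm:basis} and use $a=\frac12\Tr(\mu^2)$.
\end{proof}

For singular curves we will need one more consequence.

\begin{cor}\label{cor:interpolation}
Let $n\geq3$, let $x_1,\dots,x_k\in X(\R)$ be distinct and $U_1,\dots,U_k\in\SO_n(\R)$. Then there is $U\in\SO_n(\R[X\setminus P])$ with $U(x_i)=U_i$ for all $i$.
\end{cor}
\begin{proof}
Write $U_i=\exp b_i$ with $b_i\in\so_n(\R)$. Choose smooth $\sigma$-invariant real valued functions $\varphi_i$ with $\varphi_i(x_i)=1$ and with disjoint supports that avoid $\Delta$. Put $G:=\exp(\sum_i\varphi_ib_i)$. Apply Proposition~\ref{prop:gauge} to the potential $G^{-1}\db G$ and $Z=\{x_1,\dots,x_k\}$. Then $U:=G\Theta$ is real, holomorphic on $X^\circ$, meromorphic on $X(\C)$, and has the prescribed values.
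\end{proof}

\section{Obstructions}\label{sec:obstructions}

There are three obstructions, coming from the dimension, the genus and the singularities. For the first we use the Lefschetz theorem for quasi-projective varieties \cite[Part~II, Section~1.2]{GM}. It says that if $W\subseteq\mathbb P^k(\C)$ is a smooth connected locally closed subvariety of dimension at least three, then every hyperplane $H$ in some nonempty Zariski open set is transversal to $W$, the section $W\cap H$ is connected, and $\pi_1(W\cap H)\to\pi_1(W)$ is an isomorphism.

\begin{lem}\label{lem:dimension}
If $V$ is a real variety with $\dim V\geq2$, then $\cD(V)=\emptyset$.
\end{lem}
\begin{proof}
Let $d\geq2$, let $x_1,\dots,x_k$ generate $\R[V]$, and put $\rho:=1+\sum_ix_i^2$. Consider
\[f_0:=\prod_{j=1}^d(T-j\rho),\qquad f:=f_0+b_0+\sum_{i=1}^kb_ix_i+b_{k+1}T.\]
For small real $b$, the coefficients of $\rho^{-d}f(x,\rho T)$ are close to those of $\prod_j(T-j)$, uniformly in $x\in V(\R)$. So $f(x,T)$ has $d$ simple real roots for all such $x$.

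Let $U$ be the set of smooth points of $V$ on a component of dimension at least two. It has a real point $x$, and $U(\C)$ is connected. Embed $U(\C)\times\C$ by $(x_1,\dots,x_k,T,f_0)$. The hyperplanes given by small real $b$ are Zariski dense. We can thus choose $b$ such that $Y:=\{f=0\}\subseteq U(\C)\times\C$ is connected, $df$ has no zero on $Y$, and $\pi_1(Y)\to\pi_1(U(\C))$ is an isomorphism.

Suppose $f=\det(T-M)$ with $M$ symmetric, and let $J$ be the adjugate of $T-M$. Since $df=\Tr(J\,d(T-M))$, the symmetric matrix $J$ has rank one everywhere on $Y$. Therefore
\[\{\,(y,v)\in Y\times\C^d\mid vv\tp=J(y)\,\}\]
is an unramified double cover of $Y$, stable under conjugation. At a real point of $Y$, the matrix $J$ is $\partial f/\partial T$ times an orthogonal projection. Two consecutive roots of $f(x,T)$ thus give points $y_1,y_2\in Y$ such that the vectors $v$ above $y_1$ are real and those above $y_2$ are purely imaginary.

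By surjectivity on $\pi_1$ there is a path $\gamma$ from $y_1$ to $y_2$ that projects to a contractible loop in $U(\C)$. The same then holds for $\sigma\gamma$. By injectivity, $\gamma$ and $\sigma\gamma$ are homotopic. But their lifts from a point above $y_1$ are conjugate, so they end at vectors $v$ and $\bar v=-v$. This is a contradiction.
\end{proof}

From now on we use the notation of Definition~\ref{dfn:ordinary}. Let $\fc$ be the conductor, the largest ideal of $\wt A$ contained in $A$. It has finite codimension.

\begin{lem}\label{lem:count}
Let $V$ be a connected real curve that is not a rational forest.
\begin{enumerate}[(1)]
\item We have $2\notin\cD(V)$.
\item If all points at infinity of $V$ are real, then $\cD(V)=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g_i$ be the genus of $X_i$ and $b_1$ the first Betti number of the graph of $V$, which is connected. Since $\dim\wt A/A^+=\sum_j(|F_j|-1)$, we have
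\[g_V:=1-\sum_i(1-g_i)+\dim\wt A/A=\sum_ig_i+b_1+\dim A^+/A.\]
If $b_1=0$, then every edge lies on the unique path between two of the vertices $C_i$. Conjugation fixes these vertices and hence every edge, so all $F_j$ consist of real points. Our hypothesis therefore gives $g_V>0$.

Let $B$ be a complex divisor supported at infinity whose degree on each $X_i$ exceeds a bound depending only on $V$. By Riemann-Roch, its space of sections maps onto $(\wt A/\fc)\otimes\C$. So the sections that lie in $A\otimes\C$ form a space of complex dimension $\deg B+1-g_V$. For real $B$ let $\cL_V(B)$ be the space of sections that lie in $A$.

Choose $a\in A$ nonconstant on every component, put $\rho:=1+a^{2k}$ with $k$ large, and let $D$ be the pole divisor of $\rho$. For $b\in\cL_V(iD)$ the function $b/\rho^i$ has no pole on the compact sets $X_j(\R)$, so it is bounded on $V(\R)$.

(1) All $b\in\cL_V(2D)$ near $\rho^2$ are positive on $V(\R)$. For $b$ in a nonempty open subset $\Omega$ of these, the part of $\dv b$ at infinity is exactly $-2D$. If $T^2-b$ has a symmetric spectral representation, then $b$ is a sum of two squares, so $b=ee^\sigma$ with $e\in A\otimes\C$. Let $-B$ be the part of $\dv e$ at infinity. Then $B+\sigma B=2D$, so $B$ and $D$ have the same degree on each $X_i$. For fixed $B$, the function $e$ lies in a real vector space of dimension $2(\deg D+1-g_V)$, and $ee^\sigma$ is unchanged when $e$ is multiplied by a number of modulus one. So the resulting $b$ lie in a semialgebraic set of dimension at most
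\[2\deg D+1-2g_V<2\deg D+1-g_V=\dim\Omega.\]
There are only countably many $B$, so these sets do not cover $\Omega$.

(2) Let $d\geq2$. Among the polynomials with coefficients $a_i\in\cL_V(iD)$, those in a neighborhood $\Omega$ of $\prod_{j=1}^d(T-j\rho)$ have $d$ simple real roots at every real point. Suppose each has a symmetric spectral representation $M=(m_{ij})$. Then $\sum_{i,j}m_{ij}^2=a_1^2-2a_2\in\cL_V(2D)$. Leading terms of squares do not cancel at real points, so $m_{ij}\in\cL_V(D)$. The conjugates of $M$ under $\Or_d(\R)$ represent the same polynomial. They form a set of dimension $\binom d2$, because $M$ has simple eigenvalues at a real point. Counting dimensions gives
\begin{equation}\label{eq:count}
\binom{d+1}2(\deg D+1-g_V)-\binom d2\geq\sum_{i=1}^d(i\deg D+1-g_V).
\end{equation}
This says $\binom d2g_V\leq0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:singular}
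If the real curve $V$ is not ordinary, then $\cD(V)$ is finite.
\end{lem}
\begin{proof}
We use the following observation twice. Let $M$ be a symmetric $d\times d$ matrix over $A$ and $h\in\wt A$, and assume that $(T-h)^k$ divides $\det(T-M)$. Then $M-h$ has rank at most $d-k$ at the real points of $\wt V$, and by density at all points.

Assume first $A\neq A^+$, and take $a\in A^+\setminus A$. After subtracting an element of $A$, we may assume that $a$ vanishes at the finitely many zeros of $\fc$. Then all high powers of $a$ lie in $\fc\subseteq A$. Let $h$ be the highest power of $a$ that is not in $A$. Then $h^j\in A$ for all $j\geq2$, and so
\[f:=(T-h)^{d-1}(T+(d-1)h)\]
lies in $A[T]$. It is real rooted, since elements of $A^+$ take real values above real points. If $M$ is a symmetric spectral representation of $f$, then $M-h$ has rank at most one. Over a discrete valuation ring such a matrix is a column times a row. By the Chinese remainder theorem, $M-h\equiv uv\tp$ modulo $\fc$ for some $u,v\in\wt A^d$. Choose a linear form $\lambda$ on $\wt A/\fc$ that vanishes on $A/\fc$ and has $\lambda(h)=-1$. Then $\lambda(u_iv_j)=\delta_{ij}$, and hence $d\leq\dim\wt A/\fc$.

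Now assume $A=A^+$. Then $F:=\bigcup_jF_j$ contains a nonreal point $y$. Let $x$ be its image in $V(\C)$. Choose $e\in\wt A\otimes\C$ with a simple zero at $y$, with $e(\sigma y)\neq0$, and vanishing at the other points of $F$. Then $b:=ee^\sigma$ vanishes on $F$, so it lies in $A$. It is nonnegative on $V(\R)$ and has a simple zero at $y$.

If $x$ is real, suppose that $M$ represents $(T^2-b)T^{d-2}$. The real symmetric matrix $M(x)$ is nilpotent, hence zero. So $2b=\Tr M^2$ vanishes twice at $y$, which is false.

If $x$ is nonreal, take a second point $y'$ above $x$. It differs from $\sigma y$. Choose $h\in\wt A$ with value $0$ at $y$ and $\sigma y$ and value $1$ on the rest of $F$. For $d\geq4$ put
\[f:=(T-h)^2\bigl((T-1+h)^2-b\bigr)(T-2)^{d-4}.\]
At every point of $F$ this is $T^2(T-1)^2(T-2)^{d-4}$. So $f$ lies in $A[T]$, and it is real rooted. Suppose that $M$ represents $f$. The observation, applied at $y'$, shows that $M(x)-1$ has rank at most $d-2$. Hence $\det(1-h-M)$ vanishes at least twice at $y$. But this determinant equals $-b(1-2h)^2(-1-h)^{d-4}$, which has a simple zero at $y$.
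\end{proof}

\section{Gluing and Classification}\label{sec:gluing}

It remains to pass from smooth to ordinary curves. Along a tree we glue by constant orthogonal matrices, as Plaumann \cite{Pl} does for sums of squares. Corollary~\ref{cor:interpolation} takes care of the cycles.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Part (1) is Lemma~\ref{lem:dimension}, and (3) follows from Lemmas~\ref{lem:singular} and~\ref{lem:count}(1). Let $V$ be an ordinary curve. By interpolation, every union $W$ of its components is ordinary, with fibers $F_j\cap\wt W$.

Every real rooted polynomial on $W$ extends to one on $V$. Indeed, it prescribes a polynomial with real roots on each $F_j$ that meets $\wt W$, and we prescribe $T^d$ on the others. On each remaining $C_i$ take $\prod_l(T-h_l)$, where the $h_l\in\R[C_i]$ interpolate the prescribed roots. Thus $\cD(V)\subseteq\cD(W)$. Lemma~\ref{lem:count}, applied to $V$ and to the connected components of $V'$, now gives the inclusions ``$\subseteq$'' in (2).

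For the converse, let $f$ be real rooted of degree $d$. If $V$ is a rational forest, put $W:=V$. Otherwise assume that $d\geq3$ and that $W:=V'$ is a rational forest. Each $C_i$ has genus zero or a nonreal point at infinity. So Theorem~\ref{thm:main}, with $D$ supported at infinity, gives a symmetric spectral representation $M_i$ of $f$ over $\R[C_i]$.

For fixed $j$, the values of the $M_i$ at the points of $F_j$ are real symmetric matrices with the same characteristic polynomial. They are therefore conjugate under $\SO_d(\R)$. Traverse each tree in the graph of $W$, conjugating each new $M_i$ by a constant matrix, so that the values agree on every $F_j\cap\wt W$. This assigns a target matrix to each $F_j$ that meets $\wt W$. For the other $F_j$ pick any one of the values as target. Every component outside $W$ has a nonreal point at infinity. By Corollary~\ref{cor:interpolation} we can conjugate its matrix $M_i$ by an element of $\SO_d(\R[C_i])$ so that it takes all target values. Now the $M_i$ form a symmetric matrix over $A^+=A$ with characteristic polynomial $f$.
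\end{proof}

\begin{rem}
Let $g>0$. Lemma~\ref{lem:count}(1) shows that Theorem~\ref{thm:main} fails for $d=2$, whatever $N$ is. Repeating the count \eqref{eq:count} with entries in $\cL(D+NP)$ gives $2(d+1)N\geq(d-1)g$ for all $d\geq3$. Hence $N\geq g/2$.

Nor can $N$ be chosen independently of $P$. Fix $x\in X(\R)$. By Lemma~\ref{lem:count}(2) there is a real rooted cubic $f$ with no symmetric spectral representation over $\R[X\setminus\{x\}]$. It lies in $H_{D,3}$ for a large multiple $D$ of $x$. Suppose it had representations $M_\nu$ with entries in $\cL(D+NP_\nu)$, where the divisors $P_\nu$ tend to $2x$. These spaces have constant dimension and converge to $\cL(D+2Nx)$. On a compact real arc away from $x$ the entries are uniformly bounded, since $\Tr M_\nu^2$ is determined by $f$. A subsequence would thus converge to a representation with poles only at $x$.
\end{rem}

\begin{rem}\label{rem:sos}
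If $d\in\cD(V)$ and $b\in\R[V]$ is nonnegative, then a representation $M$ of $(T^2-b)T^{d-2}$ writes $b=\frac12\Tr M^2$ as a sum of squares. On a curve where all nonnegative functions are sums of squares, every real singularity is an ordinary multiple point with independent real tangents \cite{Pl}. If such a curve has no other singularities, it is ordinary. So the finite set in Theorem~\ref{thm:class}(3) is empty unless $V$ has a nonreal singular point.
\end{rem}

\end{document}
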